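\documentclass[12pt]{article}
\usepackage{amssymb,amsfonts,amsthm,amsmath,mathrsfs}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}
\newtheorem{Remark}{Remark}
\newtheorem{Example}{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\Fock}{\mathsf{Fock}}
\newcommand{\Walls}{\mathsf{Walls}}
\newcommand{\Sing}{\mathsf{Sing}}
\newcommand{\Gr}{\mathsf{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\vv}{\mathsf{v}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sr}{\operatorname{sr}}

\begin{document}

\title{Asymptotic faithfulness of the quantum monodromy of $\Hilb^{n}(\C^2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
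\maketitle

\begin{abstract}
We study the relations between the monodromy operators of the quantum differential equation of the Hilbert scheme of $n$ points in $\C^2$. For generic equivariant parameters, we prove that every nontrivial word in the loops around $0$ and around the roots of unity different from $1$ has non-scalar monodromy for all but finitely many $n$. It follows that the monodromy operators $\bB_w$, $0<w<1$, of the quantum toroidal algebra and the line bundle $\mathscr{O}(1)$ generate a free group. For fixed $n$ we show that the loops around $0$ and around the roots of unity of order dividing $n$ or $n-1$ generate a free group, which is discrete for suitable imaginary parameters. In particular, the monodromy is faithful for $n\leq 4$. Faithfulness of the whole monodromy for an individual $n\geq 5$ remains open. Examples for small $n$ are given in the Appendix.
\end{abstract}

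\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Monodromy of the quantum differential equation}

The equivariant quantum cohomology of $\Hilb^n(\C^2)$ was computed by A.~Okounkov and R.~Pandharipande \cite{OP1,OP2}. Quantum multiplication by the tautological divisor defines a Fuchsian system
\begin{equation}\label{qde}
z\frac{d\psi}{dz}=\mathbf{m}(z)\,\psi
\end{equation}
on the space $\Fock_n$ of symmetric functions of degree $n$. The operator $\mathbf{m}(z)$ is written out in Section \ref{focksec}. It depends on two parameters $\epsilon_1,\epsilon_2$, and we put
$$
t_1=e^{2\pi i\epsilon_1}=a\,\hbar^{1/2},\qquad t_2=e^{2\pi i\epsilon_2}=a^{-1}\hbar^{1/2}.
$$
The singular set $\Sing_n$ consists of $0$, $\infty$ and the roots of unity of orders $2,\dots,n$. We always assume that $n\geq2$.

Fix a base point $z_0\in(0,1)$ and let $\gamma_0$ be the counterclockwise circle $|z|=z_0$. For $w\in\Q\setminus\Z$ let $\gamma_w$ be the following loop. It runs along this circle through the angle $2\pi w$, moves radially towards $e^{2\pi i w}$, goes around this point counterclockwise along a sufficiently small circle, and returns by the same route. We compose paths from right to left, so that
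\begin{equation}\label{shift}
\gamma_{w+1}=\gamma_0^{-1}\gamma_w\gamma_0 .
\end{equation}

Let $\Gr$ be the free group on the symbols $\gamma_0$ and $\gamma_w$, $w\in\Q\cap(0,1)$. For a set $\cB$ of integers $\geq 2$, let $\Gr_{\cB}$ be the subgroup generated by $\gamma_0$ and by the $\gamma_w$ for which the denominator of $w$ lies in $\cB$. Parallel transport gives representations
$$
\rho_n:\ \Gr\longrightarrow\pi_1(\mathbb{P}^1\setminus\Sing_n,z_0)\longrightarrow GL(\Fock_n).
$$
The first arrow identifies $\Gr_{\{2,\dots,n\}}$ with the fundamental group and kills the remaining generators.

\subsection{The faithfulness problem}

Explicit formulas for the images of the generators were found by A.~Smirnov \cite{Sm}. They leave open the question of which relations these images satisfy.

Some condition on the parameters is necessary, since the monodromy is abelian when $\epsilon_1+\epsilon_2=0$. The operator $\rho_n(g)$ is an entire function of $(\epsilon_1,\epsilon_2)$. We call a point $(\epsilon_1,\epsilon_2)$ {\it generic} if, for all $g$ and $n$, the operator $\rho_n(g)$ is scalar at this point only when it is scalar identically. The non-generic points form a countable union of proper analytic subsets of $\C^2$.

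Our main result is that no relation holds for infinitely many $n$.

\begin{Theorem}\label{thmA}
Let the parameters be generic and let $g\in\Gr$, $g\neq1$. Then $\rho_n(g)$ is not a scalar operator for all but finitely many $n$.
\end{Theorem}

We deduce it from a statement about a single Hilbert scheme. Put
$$
\cB_n=\{\,b\geq2\ :\ b\mid n\ \text{ or }\ b\mid n-1\,\}.
$$

\begin{Theorem}\label{thmB}
Fix $n$ and let $\epsilon_1,\epsilon_2$ be purely imaginary, so that $a$ and $\hbar$ are positive. There is a neighborhood $I\subset\R$ of $1$ such that, for every $\hbar\in I\setminus\{1\}$ and all sufficiently large $a$, the homomorphism
$$
\rho_n:\ \Gr_{\cB_n}\longrightarrow PGL(\Fock_n)
$$
is injective and has discrete image. Consequently, it is injective for generic parameters.
\end{Theorem}

Thus every finitely generated subgroup of $\Gr$ acts faithfully on a single space $\Fock_n$. Since $\cB_n=\{2,\dots,n\}$ for $n\leq 4$, we also obtain:

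\begin{Corollary}\label{corsmall}
For $n=2,3,4$ and generic parameters, the monodromy representation of $\pi_1(\mathbb{P}^1\setminus\Sing_n,z_0)$ is faithful.
\end{Corollary}

For a fixed $n\geq5$ we do not decide whether $\rho_n$ is faithful on the whole fundamental group. Theorem \ref{thmdeg} below shows that the estimate behind Theorem \ref{thmB} fails exactly for the loops which turn back at a root of unity whose order is not in $\cB_n$.

\subsection{The quantum Weyl group and the operator $\nabla$}

For each $w\in\Q$ the quantum toroidal algebra of $\mathfrak{gl}_1$ contains a Heisenberg subalgebra of slope $w$. A normally ordered exponential in this subalgebra defines the {\it monodromy operator} $\bB_w$ \cite{OS,Sm}. It acts on the localized equivariant K-theory
$$
\mathsf{K}=\bigoplus_{n}K_{\mathsf T}(\Hilb^n(\C^2))_{loc},
$$
and for $w\in\Z$ it is a scalar on each summand. These operators are the toroidal analogues of the quantum Weyl group operators.

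\begin{Corollary}\label{corB}
The operators $\mathscr{O}(1)$ and $\bB_w$, $w\in\Q\cap(0,1)$, are free generators of a free subgroup of $GL(\mathsf K)$. The same holds for the operators $\bB_w$, $w\in\Q\setminus\Z$.
\end{Corollary}

The next consequence holds in each degree separately. Let $\nabla$ be the Bergeron--Garsia operator \cite{BG} with parameters $t_1,t_2$, and let $\omega$ be the standard involution of symmetric functions.

\begin{Corollary}\label{cornabla}
For every $n\geq2$, the operators $\nabla$ and $\omega$ on symmetric functions of degree $n$ over $\Q(t_1,t_2)$ generate the free product $\Z*\Z/2$.
\end{Corollary}

\subsection{Outline of the proof}

Put $z=e^{2\pi i s}$. The singularities become rational points of the real axis, which we call {\it walls}. After a loop is pushed onto the real axis, its monodromy becomes an ordered product over the walls which it meets. For imaginary parameters and $a\to\infty$, the rescaled transport between adjacent walls tends to an operator of rank one. Each wall then contributes a single number, the value of a real polynomial at a power of $\hbar$.

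Where the loop passes a wall, this number is positive. Where it turns back at a wall with denominator $b$, the polynomial is a deformation of a signed count of permutations by the number of points in cycles of length divisible by $b$. For $b\in\cB_n$ its only positive root is $1$. This gives a lower bound for the spectral radius which is uniform in the loop, and Theorem \ref{thmB} follows. Theorem \ref{thmA} is then obtained by showing that the Taylor coefficients of the monodromy are polynomial in $n$.

\subsection{Relation to other work}

For $n=2$, equation (\ref{qde}) is hypergeometric and the generic freeness of its monodromy is classical. We know of no earlier faithfulness result for $n\geq3$. The closest works are \cite{OP2}, which proves that the monodromy is a Laurent polynomial in $t_1,t_2$, and \cite{Sm}, which computes the generators and writes the transport from $0$ to $\infty$ as an ordered product over walls. See \cite{Zhu} for instanton moduli spaces of higher rank. The proofs of Theorems \ref{thmA} and \ref{thmB} use only the formula for $\mathbf m(z)$. Further results of \cite{OP2} are needed for Theorem \ref{thmdeg} and Corollary \ref{cornabla}, and \cite{Sm} is needed for Corollary \ref{corB}.

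For actions of such fundamental groups on derived categories, faithfulness is known for Kleinian singularities \cite{KS,BT}, including the affine braid group in type $A$ \cite{IUU}, and for threefold flops \cite{HW}. Faithfulness on equivariant K-theory is a stronger property, and it can fail. For resolutions of type $A$ one obtains the Burau representation, which has a kernel on five or more strands \cite{Big}. Theorem \ref{thmB} implies that any action of $\Gr_{\cB_n}$ by equivariant autoequivalences which lifts the monodromy is faithful. Autoequivalences of Hilbert schemes given by $\mathbb{P}$-twists, and relations between them, are studied in \cite{Kr}. We use the term {\it asymptotic faithfulness} as it is used for quantum representations of mapping class groups \cite{And,FWW}.

The limit of large $\epsilon_1$ with $\epsilon_1+\epsilon_2$ fixed appears in \cite{OP2}, for real $\epsilon_1$ and along a radius of the unit disc. We take it in the imaginary direction and along the unit circle. Lemma \ref{adiab} is an adiabatic estimate of a standard type, compare \cite{AFGG}. Lemma \ref{cone} is a form of the ping-pong argument for proximal operators \cite{Tits}. Large parameter asymptotics were used to produce discrete monodromy in rank two in \cite{BDHH}.

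\section{The equation on the unit circle}

\subsection{Fock space}\label{focksec}

Let $\Fock=\C[p_1,p_2,\dots]$, graded by $\deg p_k=k$, and let
$$
\alpha_{-k}=p_k,\qquad \alpha_k=k\frac{\partial}{\partial p_k},\qquad k>0.
$$
The operator in (\ref{qde}) is the operator $\mathsf{M}_D$ of \cite{OP2}, written in the variable $z=-q$:
$$
\begin{aligned}
\mathbf{m}(z)={}&\frac12\sum_{k,l>0}\big(\epsilon_1\epsilon_2\,\alpha_{-k}\alpha_{-l}\alpha_{k+l}-\alpha_{-k-l}\alpha_k\alpha_l\big)\\
&+\frac{\epsilon_1+\epsilon_2}{2}\sum_{k\geq2}\Big(k\,\frac{z^k+1}{z^k-1}-\frac{z+1}{z-1}\Big)\alpha_{-k}\alpha_k .
\end{aligned}
$$

We follow \cite{Mac} for symmetric functions. We give $\Fock_n$ the Hermitian product in which the Schur functions $s_\lambda$ are orthonormal, and we write it as $x^*y$. The vectors $p_\mu$ are orthogonal and $\|p_\mu\|^2=z_\mu$. The involution
$$
\omega\,p_\mu=(-1)^{|\mu|-\ell(\mu)}p_\mu,\qquad \omega\,s_\lambda=s_{\lambda'},
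$$
is unitary and Hermitian. The cut-and-join operator
$$
C=\frac12\sum_{k,l>0}\big(\alpha_{-k}\alpha_{-l}\alpha_{k+l}+\alpha_{-k-l}\alpha_k\alpha_l\big)
$$
anticommutes with $\omega$. By the formula of Frobenius, it acts on $s_\lambda$ by the sum of the contents $\sum_{(i,j)\in\lambda}(j-i)$. We put
$$
c=\binom n2,\qquad A=c-C,\qquad \vv=s_{(n)}=\sum_{|\mu|=n}\frac{p_\mu}{z_\mu}.
$$
The operator $A$ is Hermitian on $\Fock_n$, its kernel is $\C\vv$, and its other eigenvalues are positive integers.

\subsection{Symmetric form of the equation}

Assume that $\epsilon_1\epsilon_2\neq0$, and define $u$ and $\eta$ by
$$
u^2=4\pi^2\epsilon_1\epsilon_2,\qquad i\eta=\epsilon_1+\epsilon_2 .
$$
Let $\beta=-u/2\pi i$, so that $\beta^2=-\epsilon_1\epsilon_2$, and let $\beta^{\ell}$ be the operator $p_\mu\mapsto\beta^{\ell(\mu)}p_\mu$. The substitution $\psi=\beta^{\ell}\phi$ turns the cubic part of $\mathbf m(z)$ into $-\beta C$. In the variable $s$, where $z=e^{2\pi is}$, equation (\ref{qde}) becomes
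\begin{equation}\label{main}
\frac{d\phi}{ds}=\big(u\,C+i\eta\,V(s)\big)\phi,
\end{equation}
where
$$
V(s)=\pi\sum_{k\geq2}\big(k\cot\pi ks-\cot\pi s\big)\,\alpha_{-k}\alpha_k .
$$
The function $V$ is odd and $1$-periodic, commutes with $\omega$, and is Hermitian for real $s$. Hence (\ref{main}) has the symmetry
\begin{equation}\label{sym}
\phi(s)\ \longmapsto\ \omega\,\phi(-s).
\end{equation}
On $\Fock_n$ the poles of $V$ are simple and form the set
$$
\Walls_n=\{w\in\Q:\ \text{the denominator of $w$ is one of }2,\dots,n\}.
$$
Note that integers are not walls. The residue at a wall with denominator $b$ equals
$$
R_b=\sum_{b\mid k}\alpha_{-k}\alpha_k .
$$
It multiplies $p_\mu$ by the sum of the parts of $\mu$ which are divisible by $b$. Its eigenvalues are $bj$ with $0\leq j\leq m_b$, where $m_b=\lfloor n/b\rfloor$.

From now until the end of Section \ref{cyclesec}, the integer $n$ is fixed, $\eta$ is real and $u>0$. This means that $\epsilon_1$ and $\epsilon_2$ are purely imaginary and lie on opposite sides of $0$. We have
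\begin{equation}\label{params}
\hbar=e^{-2\pi\eta},\qquad u^2=(\log a)^2-\tfrac14(\log\hbar)^2 .
\end{equation}

\subsection{Boundary values at the walls}

Let $w$ be a wall with denominator $b$, and let $\phi$ solve (\ref{main}) on a small real interval with endpoint $w$. The operator $|u(s-w)|^{-i\eta R_b}$ is unitary. Therefore $|u(s-w)|^{-i\eta R_b}\phi(s)$ satisfies a linear equation with bounded coefficients, and the limit
$$
\lim_{s\to w}\,|u(s-w)|^{-i\eta R_b}\,\phi(s)
$$
exists. We call it the {\it boundary value} of $\phi$ at $w$. It identifies the space of solutions on the interval with $\Fock_n$.

\begin{Lemma}\label{turn}
Analytic continuation around $w$ through the angle $\pi k$, $k\in\Z$, multiplies the boundary value by $\hbar^{kR_b/2}$.
\end{Lemma}

\begin{proof}
On the circle $s=w+re^{i\theta}$ the equation reads $d\phi/d\theta=(-\eta R_b+O(r))\phi$. The transport through the angle $\pi k$ is therefore $e^{-\pi k\eta R_b}+O(r)$. We conjugate it by the unitary operator $(ur)^{-i\eta R_b}$, which commutes with $R_b$, and let $r\to0$.
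\end{proof}

Let $w,w'$ be adjacent walls, in either order. We denote by $T(w',w)$ the operator which takes the boundary value at $w$ of a solution on the interval between them to its boundary value at $w'$. It does not change when both walls are shifted by an integer. By (\ref{sym}),
\begin{equation}\label{Tsym}
T(w',w)=\omega\,T(-w',-w)\,\omega .
\end{equation}

\subsection{Cycles}

\begin{Definition}
A {\it cycle} $\gamma$ with $N\geq1$ steps consists of walls $w_i$ and {\it nonzero} integers $k_i$, $i\in\Z$, such that
\begin{itemize}
\item $w_{i-1}$ and $w_i$ are adjacent;
\item $k_{i+N}=k_i$, and $w_{i+N}=w_i+d$ for a fixed $d\in\Z$;
\item $k_i$ is even if and only if $w_{i+1}=w_{i-1}$.
\end{itemize}
If $k_i$ is even, we call $w_i$ a {\it turning point}. We write $b_i$ for the denominator of $w_i$ and put $|\gamma|=\sum_{i=1}^N|w_i-w_{i-1}|$. The cycle is {\it admissible} if $b_i\in\cB_n$ at every turning point.
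\end{Definition}

A cycle describes a periodic path in the $s$-plane. The path follows the real axis from $w_{i-1}$ towards $w_i$, goes around $w_i$ through the angle $\pi k_i$, and continues towards $w_{i+1}$. One period projects to a loop in $\mathbb{P}^1\setminus\Sing_n$. By Lemma \ref{turn}, the monodromy along this loop is conjugate to
\begin{equation}\label{prod}
\mathsf{M}(\gamma)=\prod^{\longleftarrow}_{1\leq i\leq N}D_i\,T(w_i,w_{i-1}),\qquad D_i=\hbar^{k_iR_{b_i}/2},
\end{equation}
where $i$ increases from right to left. A path which passes above a wall has $k_i=-1$ if it moves to the right and $k_i=1$ if it moves to the left. The reverse of an admissible cycle is admissible.

\begin{Lemma}\label{normal}
Let $\cB\subset\{2,\dots,n\}$ and $g\in\Gr_{\cB}$, $g\neq1$. Then either $g$ is conjugate to $\gamma_w^k$ for a wall $w$ and some $k\neq0$, or the loop $g$ is freely homotopic to a cycle all of whose turning points have denominators in $\cB$.
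\end{Lemma}

\begin{proof}
By (\ref{shift}), every conjugate of $g$ can be written as
$$
\gamma_0^{d}\,\gamma_{v_r}^{e_r}\cdots\gamma_{v_1}^{e_1},
$$
where the $v_j$ are walls with denominators in $\cB$. Choose the conjugate and the expression with the smallest $r$, and put $v_{r+1}=v_1+d$. Then all $e_j\neq0$, and $v_j\neq v_{j+1}$ for $j<r$. If $r\geq2$, then also $v_r\neq v_{r+1}$, because the expression is conjugate to $\gamma_0^d\,\gamma_{v_1+d}^{e_1}\gamma_{v_r}^{e_r}\cdots\gamma_{v_2}^{e_2}$.

If $r=1$ and $d=0$, we are in the first case of the lemma. If $r=0$, then $d\neq0$, and $\gamma_0^d$ is homotopic to the cycle which moves in one direction and passes above all walls.

In the remaining cases $v_j\neq v_{j+1}$ for $1\leq j\leq r$. The punctured unit disc lifts to the upper half-plane. So the lifted loop winds $e_j$ times around $v_j$ and then travels to $v_{j+1}$ through the upper half-plane. Push these connecting arcs down to the real axis. At a wall strictly between $v_j$ and $v_{j+1}$ we get $k=\pm1$. At $v_j$ we get $k=2e_j\pm1$ if the direction of motion is preserved, and $k=2e_j$ if it is reversed. All these integers are nonzero, and the turning points are among the $v_j$.
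\end{proof}

\begin{Example}
For $n=3$ the loop $\gamma_{2/3}^{-1}\gamma_{1/3}$ is homotopic to the cycle with
$$
(w_1,\dots,w_4)=(\tfrac13,\tfrac12,\tfrac23,\tfrac12),\qquad (k_1,\dots,k_4)=(2,-1,-2,1).
$$
Its turning points are $\frac13$ and $\frac23$, and $|\gamma|=\frac23$.
\end{Example}

\section{Transport between adjacent walls}

In this section we compute the limit of $T(w',w)$ as $u\to+\infty$ with $\eta$ fixed.

\subsection{An adiabatic estimate}

\begin{Lemma}\label{adiab}
Let $H(x)$, $x_0\leq x\leq x_1$, be a continuously differentiable family of Hermitian operators on $\Fock_n$. Let $U$ be the transport from $x_0$ to $x_1$ of the equation
$$
\chi'=(-A+iH)\chi .
$$
Put
$$
\theta=\int_{x_0}^{x_1}\vv^*H\vv\,dx,\qquad
\delta=2\sup\|H\|+\int_{x_0}^{x_1}\big(\|H'\|+2\|H\|^2\big)\,dx .
$$
Then
$$
\|U\|\leq1,\qquad \|\vv^*U-e^{i\theta}\vv^*\|\leq\delta,\qquad
\|U-e^{i\theta}\vv\vv^*\|\leq2\delta+e^{-(x_1-x_0)} .
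$$
\end{Lemma}

\begin{proof}
Let $\chi$ be a solution with $\|\chi(x_0)\|=1$. Since $(\|\chi\|^2)'=-2\chi^*A\chi\leq0$, we have $\|\chi\|\leq1$. This is the first inequality.

Let $A^+$ be the inverse of $A$ on $\vv^\perp$, extended by $A^+\vv=0$. Then $\|A^+\|\leq1$ and $A^+A=1-\vv\vv^*$. Put
$$
h=\vv^*H\vv,\qquad f=\vv^*(1+iHA^+)\chi .
$$
Using $\vv^*A=0$, we compute
$$
\begin{aligned}
f'&=ih\,\vv^*\chi+\vv^*(iH'A^+-HA^+H)\chi\\
&=ihf+\vv^*(hHA^++iH'A^+-HA^+H)\chi .
\end{aligned}
$$
Thus $|f'-ihf|\leq\|H'\|+2\|H\|^2$. The function $h$ is real and $|f-\vv^*\chi|\leq\|H\|$, so integration gives the second inequality.

The vector $y=(1-\vv\vv^*)\chi$ satisfies $y'=-Ay+i(1-\vv\vv^*)H\chi$, and $A\geq1$ on $\vv^\perp$. Duhamel's formula gives $\|y(x_1)\|\leq e^{-(x_1-x_0)}+\sup\|H\|$. Together with the second inequality, this proves the third.
\end{proof}

\subsection{The local model at a wall}

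For $2\leq b\leq n$ consider the equation
\begin{equation}\label{model}
\chi'=\Big(-A+\frac{i\eta R_b}{x}\Big)\chi,\qquad x>0 .
\end{equation}
Let $M_b(x)$ be its fundamental solution with $x^{-i\eta R_b}M_b(x)\to1$ as $x\to0$. By Lemma \ref{adiab} we have $\|M_b(x)\|\leq1$. The operator $\widetilde M(x)=x^{-i\eta R_b}M_b(x)$ solves
$$
\widetilde M(x)=1-\int_0^x y^{-i\eta R_b}A\,y^{i\eta R_b}\,\widetilde M(y)\,dy .
$$
The kernel is bounded independently of $\eta$. By Picard iteration and dominated convergence, $M_b(x)$ is continuous in $\eta$.

\begin{Lemma}\label{xi}
Let $r_b=\vv^*R_b\vv$. There is a vector $\xi_b=\xi_b(\eta)$ in $\Fock_n$ such that
\begin{equation}\label{xidef}
\vv^*M_b(L)=L^{i\eta r_b}\,\xi_b^*+O(1/L),\qquad L\to\infty .
\end{equation}
It has the following properties:
\begin{enumerate}
\item $\xi_b$ is continuous in $\eta$, $\|\xi_b\|\leq1$, and $\xi_b(0)=\vv$;
\item $\xi_b^*\,\omega\,\xi_b=0$;
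\item $\xi_b$ is a combination of the $s_\lambda$ for which $\lambda$ has the same $b$-core as $(n)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Apply the second inequality of Lemma \ref{adiab} to $H=\eta R_b/x$ on an interval $[L,L']$. Here $\theta=\eta r_b\log(L'/L)$, and $\delta=O(1/L)$ uniformly in $L'$ and locally uniformly in $\eta$. So $L^{-i\eta r_b}\vv^*M_b(L)$ converges as $L\to\infty$, with error $O(1/L)$ and locally uniformly in $\eta$. This proves (\ref{xidef}), the continuity and the bound on the norm. For $\eta=0$ we have $M_b(x)=e^{-xA}$, and so $\xi_b(0)=\vv$.

Let $Y$ be the coefficient of (\ref{model}). Since $\omega$ anticommutes with $C$ and commutes with $R_b$, we have $Y^*\omega+\omega Y=-2c\,\omega$. Hence $M_b^*\omega M_b=e^{-2cx}\omega$. As $\omega^2=1$, this is equivalent to $M_b\,\omega M_b^*=e^{-2cx}\omega$. Therefore
$$
\vv^*M_b(L)\,\omega\,M_b(L)^*\vv=e^{-2cL}\,s_{(n)}^*s_{(1^n)}=0,
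$$
and the second property follows in the limit $L\to\infty$.

By the Murnaghan--Nakayama rule, $\alpha_{-jb}$ and $\alpha_{jb}$ add and remove border strips of length $jb$. These operations do not change the $b$-core. Thus $A$ and $R_b$ preserve the span of the Schur functions with a given $b$-core. These spans are mutually orthogonal, so $M_b(L)$ and $M_b(L)^*$ preserve them too. This gives the third property.
\end{proof}

\subsection{The rank one limit}

\begin{Proposition}\label{rankone}
Let $w,w'$ be adjacent walls with denominators $b,b'$. Put $\sigma=1$ if $w<w'$ and $\sigma=\omega$ if $w>w'$. For fixed $\eta$ and $u\to+\infty$,
$$
e^{-cu|w'-w|}\,T(w',w)=\vartheta\cdot(\sigma\xi_{b'})(\sigma\xi_b)^*+o(1),
$$
where $\vartheta$ is a number of modulus one which depends on $u$.
\end{Proposition}

\begin{proof}
By (\ref{Tsym}) we may assume that $l=w'-w>0$. Put $x=u(s-w)$ and $\phi=e^{cx}\chi$. On the interval $0<x<ul$, equation (\ref{main}) takes the form $\chi'=(-A+iH)\chi$ with
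$$
H(x)=\frac{\eta R_b}{x}-\frac{\eta R_{b'}}{ul-x}+\frac{\eta}{u}\,V_0\Big(w+\frac xu\Big),
$$
where $V_0$ is Hermitian and smooth on $[w,w']$. Let $U(x_1,x_0)$ be the transport of this equation. Fix $L\geq1$ and assume that $ul>2L$. By the definition of boundary values,
$$
e^{-cul}\,T(w',w)=U_3U_2U_1,
$$
where
$$
\begin{gathered}
U_1=\lim_{x\to0}U(L,x)\,x^{i\eta R_b},\qquad U_2=U(ul-L,L),\\
U_3=\lim_{y\to0}y^{-i\eta R_{b'}}\,U(ul-y,ul-L).
\end{gathered}
$$
All three operators are contractions. We estimate them in turn.

On $(0,L]$ we have $H(x)-\eta R_b/x=O(1/u)$ uniformly. The transports of our equation and of (\ref{model}) are contractions, so Duhamel's formula gives $U_1\to M_b(L)$ as $u\to\infty$.

The adjoint of $U(ul-y,ul-L)$ is the transport from $y$ to $L$ of the equation
$$
\frac{d\chi}{dy}=\big(-A-iH(ul-y)\big)\chi .
$$
On $(0,L]$ we have $-H(ul-y)=\eta R_{b'}/y+O(1/u)$. The same argument now gives $U_3^*\to M_{b'}(L)$.

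Let $\varrho=\min(x,ul-x)$. Since $1/u\leq l/\varrho$, there is a constant $K$, independent of $u$ and $L$, such that $\|H\|\leq K/\varrho$ and $\|H'\|\leq K/\varrho^2$. By Lemma \ref{adiab},
$$
U_2=e^{i\theta}\vv\vv^*+O(1/L)+O(e^{2L-ul})
$$
for some real $\theta$, with constants independent of $u$ and $L$.

Combining these three estimates with (\ref{xidef}), we obtain
$$
\limsup_{u\to\infty}\ \min_{|\vartheta|=1}\big\|e^{-cul}\,T(w',w)-\vartheta\,\xi_{b'}\xi_b^*\big\|=O(1/L).
$$
The left side does not depend on $L$, so it is zero.
\end{proof}

\section{Wall polynomials}

\subsection{Definition}

Fix $b$, and let $\Pi_j$ be the orthogonal projection onto the eigenspace of $R_b$ with eigenvalue $bj$. It commutes with $\omega$. We define
$$
P_b(X)=\sum_{j=0}^{m_b}(\xi_b^*\,\Pi_j\,\xi_b)\,X^j,\qquad
Q_b(X)=\sum_{j=0}^{m_b}(\xi_b^*\,\omega\Pi_j\,\xi_b)\,X^j .
$$
The coefficients are real and continuous in $\eta$. For $D=\hbar^{kR_b/2}$ and $X=\hbar^{kb/2}$ we have
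\begin{equation}\label{couple}
\xi_b^*D\,\xi_b=P_b(X),\qquad \xi_b^*\,\omega D\,\xi_b=Q_b(X),\qquad \|D\|=\max(1,X^{m_b}).
\end{equation}
The second property in Lemma \ref{xi} says that
\begin{equation}\label{root}
Q_b(1)=0\quad\text{for all }\eta .
\end{equation}

\begin{Proposition}\label{vanish}
If $b\notin\cB_n$, then $Q_b=0$ for all $\eta$.
\end{Proposition}

\begin{proof}
Let $r$ be the remainder of $n$ modulo $b$, so that $r\geq2$. The $b$-core of $(n)$ is $(r)$. Since $\Pi_j$ is a polynomial in $R_b$, Lemma \ref{xi} shows that $\Pi_j\xi_b$ is a combination of Schur functions with $b$-core $(r)$. The vector $\omega\xi_b$ is a combination of Schur functions with $b$-core $(1^r)$. These cores are different, so the two vectors are orthogonal.
\end{proof}

\subsection{The case $\hbar=1$}

\begin{Proposition}\label{signs}
Let $\eta=0$ and $m=m_b$. All $m+1$ coefficients of $P_b$ are positive. If $b\in\cB_n$, then
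\begin{equation}\label{Qzero}
(-1)^{bm}Q_b(X)=\text{the coefficient of $y^m$ in }\Big(\frac{1-Xy}{1-y}\Big)^{1/b}.
\end{equation}
This polynomial has a positive constant term, and its coefficients of $X,\dots,X^m$ are negative.
\end{Proposition}

\begin{proof}
For a partition $\mu$, let $b\,j(\mu)$ be the sum of its parts divisible by $b$. Since $\xi_b=\sum_\mu p_\mu/z_\mu$, we have
$$
P_b(X)=\sum_{|\mu|=n}\frac{X^{j(\mu)}}{z_\mu},\qquad
Q_b(X)=(-1)^n\sum_{|\mu|=n}\frac{(-1)^{\ell(\mu)}X^{j(\mu)}}{z_\mu}.
$$
The partition $(b^j,1^{n-bj})$ contributes to the coefficient of $X^j$ in $P_b$. This proves the first claim.

Summing over partitions of all sizes, we find
$$
\begin{aligned}
\sum_\mu\frac{(-1)^{\ell(\mu)}X^{j(\mu)}\,x^{|\mu|}}{z_\mu}
&=\exp\Big(-\sum_{b\nmid k}\frac{x^k}{k}-\sum_{j\geq1}\frac{X^jx^{bj}}{bj}\Big)\\
&=(1-x)\Big(\frac{1-Xx^b}{1-x^b}\Big)^{1/b}.
\end{aligned}
$$
Taking the coefficient of $x^n$ for $n=bm$ or $n=bm+1$ gives (\ref{Qzero}).

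Finally, $0<1/b<1$. Hence all Taylor coefficients of $(1-y)^{-1/b}$ are positive, and all Taylor coefficients of $(1-y)^{1/b}$ except the constant term are negative. The statement about signs follows.
\end{proof}

\subsection{A uniform lower bound}

\begin{Proposition}\label{lower}
There is $\eta_0>0$ with the following property. For every $\eta$ with $0<|\eta|<\eta_0$ there is $\kappa\in(0,1]$ such that, for all integers $k\neq0$,
$$
\begin{array}{ll}
P_b(\hbar^{kb/2})\geq\kappa\,\|\hbar^{kR_b/2}\|&\quad\text{if }2\leq b\leq n,\\[4pt]
|Q_b(\hbar^{kb/2})|\geq\kappa\,\|\hbar^{kR_b/2}\|&\quad\text{if }b\in\cB_n .
\end{array}
$$
\end{Proposition}

\begin{proof}
Proposition \ref{signs} gives finitely many strict inequalities for the coefficients at $\eta=0$. By continuity they hold for $|\eta|<\eta_0$, for some $\eta_0>0$. Write $m=m_b$. For such $\eta$ and all $X>0$, the value $P_b(X)$ is at least the smallest coefficient of $P_b$ times $\max(1,X^m)$. By (\ref{couple}), this gives the first inequality.

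Let $b\in\cB_n$. By (\ref{root}) and the signs of the coefficients,
$$
(-1)^{bm}Q_b(X)=\sum_{j=1}^m q_j\,(1-X^j),\qquad q_j>0 .
$$
For $X>0$ all summands have the same sign, so $|Q_b(X)|\geq q_m|1-X^m|$. If $X=\hbar^{kb/2}$ with $k\neq0$, then $|\log X^m|\geq2\pi|\eta|$. Therefore
$$
|1-X^m|\geq(1-e^{-2\pi|\eta|})\max(1,X^m),
$$
which gives the second inequality.
\end{proof}

\section{Monodromy along cycles}\label{cyclesec}

Let $\gamma$ be a cycle. Put $\sigma_i=1$ if $w_{i-1}<w_i$, and $\sigma_i=\omega$ otherwise. By Proposition \ref{rankone}, the factors of (\ref{prod}) satisfy
\begin{equation}\label{factor}
e^{-cu|w_i-w_{i-1}|}\,D_i\,T(w_i,w_{i-1})=\vartheta_i\,(D_i\sigma_i\xi_{b_i})(\sigma_i\xi_{b_{i-1}})^*+D_iZ_i,
\end{equation}
where $|\vartheta_i|=1$ and $Z_i\to0$ as $u\to\infty$. There are only finitely many pairs of adjacent walls modulo $\Z$. So the convergence $Z_i\to0$ is uniform over all cycles and all $i$. By (\ref{couple}), consecutive factors are paired by the numbers
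\begin{equation}\label{pair}
\nu_i=(\sigma_{i+1}\xi_{b_i})^*D_i\,\sigma_i\xi_{b_i}=
\begin{cases}
P_{b_i}(\hbar^{k_ib_i/2}),&k_i\text{ odd},\\
Q_{b_i}(\hbar^{k_ib_i/2}),&k_i\text{ even}.
\end{cases}
\end{equation}

\subsection{Degrees of traces}

By Theorem 3 of \cite{OP2}, the monodromy of (\ref{qde}) is conjugate to a representation whose matrix elements are Laurent polynomials in $t_1,t_2$. In particular, $\tr\mathsf M(\gamma)$ is a Laurent polynomial in $a$ and $\hbar^{1/2}$.

\begin{Theorem}\label{thmdeg}
For every cycle $\gamma$,
$$
\deg_a\tr\mathsf{M}(\gamma)\leq\binom n2|\gamma|.
$$
Equality holds if and only if $\gamma$ is admissible.
\end{Theorem}

\begin{proof}
Fix $\hbar>0$ and let $a\to+\infty$. By (\ref{params}) we have $e^u/a\to1$. Formulas (\ref{prod}), (\ref{factor}) and (\ref{pair}) give
\begin{equation}\label{lead}
\lim_{a\to\infty}a^{-c|\gamma|}\,|\tr\mathsf M(\gamma)|=\prod_{i=1}^N|\nu_i| .
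\end{equation}
The limit is finite for every $\hbar>0$, which proves the inequality. If $\gamma$ is not admissible, the limit is zero for every $\hbar>0$ by Proposition \ref{vanish}. If $\gamma$ is admissible, it is nonzero for $0<|\eta|<\eta_0$ by Proposition \ref{lower}.
\end{proof}

\subsection{Spectral radius}

For discreteness we need an estimate which holds for all admissible cycles at the same values of the parameters. We write $\sr$ for the spectral radius.

\begin{Lemma}\label{cone}
Let $0<\kappa\leq1$. For $i\in\Z/N$, let $E_i$ be operators and let $x_i,y_i$ be vectors of norm at most $1$. Assume that
$$
\|E_i-x_iy_i^*\|\leq\kappa^2/8,\qquad |y_{i+1}^*x_i|\geq\kappa .
$$
Then $\sr(E_N\cdots E_1)\geq(\kappa/2)^N$.
\end{Lemma}

\begin{proof}
Let $\mathcal C_i$ be the set of nonzero vectors $v$ with $|y_i^*v|\geq\frac\kappa4\|v\|$. For $v\in\mathcal C_i$ we have $\|(E_i-x_iy_i^*)v\|\leq\frac\kappa2|y_i^*v|$. Hence
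$$
|y_{i+1}^*E_iv|\geq\tfrac\kappa2\,|y_i^*v|,\qquad \|E_iv\|\leq2\,|y_i^*v| .
$$
In particular, $E_iv\in\mathcal C_{i+1}$. The vector $x_N$ lies in $\mathcal C_1$, so by induction
$$
\|(E_N\cdots E_1)^p\,x_N\|\geq\kappa\,(\kappa/2)^{Np}
$$
for all $p\geq 1$. The lemma follows from Gelfand's formula.
\end{proof}

\begin{Proposition}\label{radius}
Let $0<|\eta|<\eta_0$. There is $u_0$ such that, for all $u>u_0$ and every admissible cycle $\gamma$,
$$
\sr\big(\mathsf M(\gamma)\big)\geq2,\qquad \sr\big(\mathsf M(\gamma)^{-1}\big)\geq2 .
$$
\end{Proposition}

\begin{proof}
Take $\kappa$ from Proposition \ref{lower}. Choose $u_0$ so that for $u>u_0$ we have $e^{u/2}\kappa/2\geq2$, and $\|Z_i\|\leq\kappa^2/8$ in (\ref{factor}) for all cycles. Let $E_i$ be the left side of (\ref{factor}) divided by $\|D_i\|$, and put
$$
x_i=\vartheta_i\,D_i\sigma_i\xi_{b_i}/\|D_i\|,\qquad y_i=\sigma_i\xi_{b_{i-1}} .
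$$
Since $\gamma$ is admissible and all $k_i\neq0$, Proposition \ref{lower} gives
$$
|y_{i+1}^*x_i|=|\nu_i|/\|D_i\|\geq\kappa .
$$
By Lemma \ref{cone},
$$
\sr\big(\mathsf M(\gamma)\big)\geq e^{cu|\gamma|}\,(\kappa/2)^N\prod_{i=1}^N\|D_i\| .
$$
Here $\|D_i\|\geq1$. Distinct walls differ by at least $\frac1{n(n-1)}$, so $c|\gamma|\geq N/2$. The right side is therefore at least $2^N$. The second inequality is the first one for the reversed cycle.
\end{proof}

\subsection{Proof of Theorem \ref{thmB}}

Let $0<|\eta|<\eta_0$ and $u>u_0$. By (\ref{params}), this is the range of parameters in the theorem. The function
$$
\Delta(M)=\sr(M)\,\sr(M^{-1})
$$
is well defined and continuous on $PGL(\Fock_n)$. It is invariant under conjugation, and $\Delta(1)=1$.

Let $g\in\Gr_{\cB_n}$, $g\neq1$, and apply Lemma \ref{normal}. If $g$ is conjugate to $\gamma_w^k$, then $\rho_n(g)$ is conjugate to $\hbar^{kR_b}$ by Lemma \ref{turn}, and $\Delta(\rho_n(g))\geq e^{2\pi|\eta|}$. Otherwise $g$ is homotopic to an admissible cycle, and $\Delta(\rho_n(g))\geq4$ by Proposition \ref{radius}. Thus the neighborhood
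$$
\{\,M:\ \Delta(M)<\min(4,e^{2\pi|\eta|})\,\}
$$
of the identity contains $\rho_n(g)$ for no $g\neq1$ in $\Gr_{\cB_n}$. This proves injectivity and discreteness.

In particular, for such $g$ the operator $\rho_n(g)$ is not identically scalar. So it is not scalar at any generic point. \qed

\begin{Remark}
For $n\geq5$ we have $n-2\notin\cB_n$, so non-admissible cycles exist. By Lemma \ref{normal} and Proposition \ref{radius}, a nontrivial element of $\pi_1(\mathbb{P}^1\setminus\Sing_n,z_0)$ whose monodromy is identically scalar, if there is one, must be homotopic to such a cycle.
\end{Remark}

\section{Dependence on the number of points}

\subsection{Polynomiality of Taylor coefficients}

In this section $u$ and $\eta$ are complex. Let $\tilde\rho_n(g)$ be the transport of (\ref{main}) along $g\in\Gr$. It is an entire function of $(u,\eta)$, and for $u\neq0$ it is conjugate to $\rho_n(g)$. So $\tilde\rho_n(g)$ is identically scalar if and only if $\rho_n(g)$ is.

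\begin{Proposition}\label{poly}
Fix $g\in\Gr$, partitions $\mu,\nu$ of an integer $n_0\geq2$, and a monomial in $u,\eta$. For $j\geq0$ consider the coefficient of $p_\mu p_1^j$ in
$$
\tilde\rho_{n_0+j}(g)\,\big(p_\nu\,p_1^j\big).
$$
Its Taylor coefficient at the chosen monomial is a polynomial function of $j$.
\end{Proposition}

\begin{proof}
Put $Y_1=uC$ and $\tau_1=ds$. For $k\geq2$ put
$$
Y_k=i\eta\,\alpha_{-k}\alpha_k,\qquad \tau_k=\pi(k\cot\pi ks-\cot\pi s)\,ds .
$$
Equation (\ref{main}) is $d\phi=\sum_kY_k\tau_k\,\phi$. By Picard iteration, the part of $\tilde\rho_n(g)$ of degree $d$ in $(u,\eta)$ is the restriction to $\Fock_n$ of
\begin{equation}\label{dyson}
\sum_{k_1,\dots,k_d\geq1}I_g(k_1,\dots,k_d)\;Y_{k_d}\cdots Y_{k_1},
\end{equation}
where $I_g$ is the iterated integral of $\tau_{k_1},\dots,\tau_{k_d}$ along $g$. This integral depends only on the homotopy class of the loop in the complement of the poles of these $d$ forms. So it is the same for all $n\geq\max k_i$. The terms with some $k_i>n$ vanish on $\Fock_n$. Thus one expression (\ref{dyson}) serves for all $n$.

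Apply (\ref{dyson}) to $p_\nu p_1^j$. Each factor $Y_1$ at most doubles the largest index of a variable which occurs in a monomial. Each $Y_k$ with $k\geq2$ is diagonal on monomials and kills those which do not contain $p_k$. Hence only the variables $p_k$ with $k\leq2^dn_0$ are involved, whatever the value of $j$. We may therefore replace (\ref{dyson}) by a differential operator in these variables which has polynomial coefficients and does not depend on $j$. Since
$$
p_1^r\,\frac{\partial^{\,l}}{\partial p_1^{\,l}}\;p_1^{e+j}=(e+j)(e+j-1)\cdots(e+j-l+1)\;p_1^{e+j+r-l}
$$
for all $j\geq0$, the coefficient of $p_\mu p_1^j$ is a polynomial in $j$.
\end{proof}

\subsection{Proof of Theorem \ref{thmA}}

Let $g\neq1$. Choose $m\geq2$ with $g\in\Gr_{\{2,\dots,m\}}$ and put $n_0=m!$. Then $g\in\Gr_{\cB_{n_0}}$. By Theorem \ref{thmB}, the operator $\tilde\rho_{n_0}(g)$ is not identically scalar. So, in the basis $p_\mu$, either an off-diagonal matrix element or the difference of two diagonal matrix elements has a nonzero Taylor coefficient.

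By Proposition \ref{poly}, the corresponding Taylor coefficient for $\tilde\rho_{n_0+j}(g)$ is a polynomial in $j$. It is nonzero at $j=0$, so it vanishes for only finitely many $j$. For all other $j$ the operator $\rho_{n_0+j}(g)$ is not identically scalar, and hence it is not scalar at any generic point. \qed

\section{Applications}

\subsection{The operators $\bB_w$}

We use the following result of \cite[Section 8]{Sm}. For general values of the parameters, equation (\ref{qde}) has a basis of solutions, labeled by partitions of $n$, in which the monodromy along $\gamma_0$ and along $\gamma_w$, $0<w<1$, is given by the matrices of $\mathscr O(1)$ and of $\bB_w$ in the basis of torus fixed points. The operator $\bB_w$ acts as the identity on the $n$-th summand of $\mathsf K$ when the denominator of $w$ exceeds $n$. Conjugation by $\mathscr O(1)$ shifts the index $w$ by one \cite[Section 3]{Sm}.

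\begin{proof}[Proof of Corollary \ref{corB}]
A nontrivial relation between $\mathscr O(1)$ and the $\bB_w$, $0<w<1$, would give an element $g\neq1$ of $\Gr$ with $\rho_n(g)=1$ for all $n$ and all parameters. This contradicts Theorem \ref{thmA}. The operators $\bB_w$, $w\in\Q\setminus\Z$, are the conjugates of the $\bB_w$, $0<w<1$, by the powers of $\mathscr O(1)$. They form the standard free basis of the normal closure of the latter operators.
\end{proof}

\subsection{The operators $\nabla$ and $\omega$}

The operator $\nabla$ acts on the modified Macdonald polynomials by
$$
\nabla\widetilde H_\lambda=\Big(\prod_{(i,j)\in\lambda}t_1^{j-1}t_2^{i-1}\Big)\widetilde H_\lambda .
$$
For general parameters, equation (\ref{qde}) has a basis of Frobenius solutions at $z=0$, with exponents $-\sum_{(i,j)\in\lambda}\big((j-1)\epsilon_1+(i-1)\epsilon_2\big)$. Theorem 4 of \cite{OP2} states that their values at $z=1$ are proportional to the vectors $\mathbf\Gamma\widetilde H_\lambda$, where $\mathbf\Gamma$ is an invertible operator which is diagonal in the basis $p_\mu$.

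Let $\mathsf L_+$ and $\mathsf L_-$ be the transports of (\ref{main}) from $s=0$ to $s=1$ through the upper and the lower half-plane. By the theorem just quoted, $\mathsf L_+$ is conjugate to $\nabla^{-1}$ by an operator which is diagonal in the basis $p_\mu$, and which therefore commutes with $\omega$. By (\ref{sym}) we have $\omega\mathsf L_+\omega=\mathsf L_-^{-1}$.

\begin{proof}[Proof of Corollary \ref{cornabla}]
We first show that a nontrivial cyclically reduced word in $\mathsf L_+,\mathsf L_-$ is not identically scalar. For $n=2$ the two paths freely generate the fundamental group, so this follows from Theorem \ref{thmB}.

Let $n\geq3$. Each letter crosses a unit interval and passes all its walls on the same side. Suppose that two cyclically consecutive letters meet at the integer $d$. If they move in the same direction, they are joined along the interval between the adjacent walls $d-\frac1n$ and $d+\frac1n$. If they move in opposite directions, they lie in different half-planes, because the word is cyclically reduced. The last half-turn of the first letter and the first half-turn of the second then combine to a full turn around one of the walls $d\pm\frac1n$.

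A unit interval contains at least two walls, so no half-turn takes part in two such combinations. We obtain a cycle all of whose turning points have denominator $n$. It is admissible, and Proposition \ref{radius} proves the claim.

It follows that $\nabla$ and $\omega\nabla\omega$ are free generators of a free group. So the homomorphism from $\Z*\Z/2$ defined by $\nabla$ and $\omega$ is injective on a subgroup of index two. Its kernel is then a normal subgroup of order at most two, hence central, hence trivial.
\end{proof}

\appendix

\section{Wall polynomials for small $n$}

Here are the polynomials $P_b$ and $Q_b$ at $\hbar=1$.

\medskip\noindent
$\underline{n=2}$:
$$
P_2=\frac{1+X}{2},\qquad Q_2=\frac{1-X}{2}.
$$
$\underline{n=3}$:
$$
P_2=\frac{1+X}{2},\qquad Q_2=\frac{1-X}{2},\qquad P_3=\frac{2+X}{3},\qquad Q_3=\frac{X-1}{3}.
$$
$\underline{n=4}$:
$$
P_2=\frac{3+2X+3X^2}{8},\qquad Q_2=\frac{(1-X)(3+X)}{8},
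$$
$$
P_3=\frac{2+X}{3},\qquad Q_3=\frac{X-1}{3},\qquad P_4=\frac{3+X}{4},\qquad Q_4=\frac{1-X}{4}.
$$
For $n=5$ and $b=3$, the cycle types $(3,1,1)$ and $(3,2)$ have the same $z_\mu=6$ and opposite signs. Together with (\ref{root}) this gives $Q_3=0$, in agreement with Proposition \ref{vanish}.

\section{Traces for $n=2$}

For $n=2$ we have $\omega=\Pi_0-\Pi_1$. So (\ref{root}) shows that $P_2=q_1(1+X)$ and $Q_2=q_1(1-X)$ for every $\hbar>0$. The loop $\gamma_0$ is the cycle with one step and $k_1=-1$, and the trace of its monodromy is $t_1^{-1}+t_2^{-1}$. By (\ref{lead}) we obtain $P_2(\hbar^{-1})=\hbar^{-1/2}$, that is,
$$
q_1=\frac{\hbar^{1/2}}{1+\hbar}.
$$
The loop $\gamma_{3/2}\gamma_{1/2}$ is the cycle with two steps, $k_1=k_2=2$ and $|\gamma|=2$. According to (\ref{lead}), its trace has degree $2$ in $a$, and the modulus of the leading coefficient is
$$
Q_2(\hbar^2)^2=\hbar\,(1-\hbar)^2 .
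$$

This can be checked directly. The operators $\rho_2(\gamma_0)$, $\rho_2(\gamma_{1/2})$ and their product have the eigenvalues $\{t_1^{-1},t_2^{-1}\}$, $\{1,\hbar^2\}$ and $\{t_1,t_2\}$. The trace identities for $2\times2$ matrices then give
$$
\tr\rho_2(\gamma_{3/2}\gamma_{1/2})=2\hbar^2+\hbar\,(1-\hbar)^2\,(a+a^{-1})^2 .
$$

\begin{thebibliography}{99}

\bibitem{And} J.~E.~Andersen, Asymptotic faithfulness of the quantum $SU(n)$ representations of the mapping class groups, {\it Ann. of Math.} 163 (2006).

\bibitem{AFGG} J.~E.~Avron, M.~Fraas, G.~M.~Graf and P.~Grech, Adiabatic theorems for generators of contracting evolutions, {\it Comm. Math. Phys.} 314 (2012).

\bibitem{BG} F.~Bergeron and A.~Garsia, Science fiction and Macdonald's polynomials, {\it CRM Proc. Lecture Notes} 22, Amer. Math. Soc., 1999.

\bibitem{Big} S.~Bigelow, The Burau representation is not faithful for $n=5$, {\it Geom. Topol.} 3 (1999).

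\bibitem{BDHH} I.~Biswas, S.~Dumitrescu, L.~Heller and S.~Heller, Holomorphic $\mathfrak{sl}(2,\C)$-systems with Fuchsian monodromy (with an appendix by T.~Mochizuki), arXiv:2104.04818.

\bibitem{BT} C.~Brav and H.~Thomas, Braid groups and Kleinian singularities, {\it Math. Ann.} 351 (2011).

\bibitem{FWW} M.~Freedman, K.~Walker and Z.~Wang, Quantum $SU(2)$ faithfully detects mapping class groups modulo center, {\it Geom. Topol.} 6 (2002).

\bibitem{HW} Y.~Hirano and M.~Wemyss, Faithful actions from hyperplane arrangements, {\it Geom. Topol.} 22 (2018), arXiv:1612.02582.

\bibitem{IUU} A.~Ishii, K.~Ueda and H.~Uehara, Stability conditions on $A_n$-singularities, {\it J. Differential Geom.} 84 (2010).

\bibitem{KS} M.~Khovanov and P.~Seidel, Quivers, Floer cohomology, and braid group actions, {\it J. Amer. Math. Soc.} 15 (2002).

\bibitem{Kr} A.~Krug, $\mathbb{P}$-functor versions of the Nakajima operators, arXiv:1405.1006.

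\bibitem{Mac} I.~G.~Macdonald, {\it Symmetric functions and Hall polynomials}, second edition, Oxford University Press, 1995.

\bibitem{OP1} A.~Okounkov and R.~Pandharipande, Quantum cohomology of the Hilbert scheme of points in the plane, {\it Invent. Math.} 179 (2010), arXiv:math/0411210.

\bibitem{OP2} A.~Okounkov and R.~Pandharipande, The quantum differential equation of the Hilbert scheme of points in the plane, {\it Transform. Groups} 15 (2010), arXiv:0906.3587.

\bibitem{OS} A.~Okounkov and A.~Smirnov, Quantum difference equation for Nakajima varieties, {\it Invent. Math.} 229 (2022), arXiv:1602.09007.

\bibitem{Sm} A.~Smirnov, Quantum differential and difference equations for $\Hilb^n(\C^2)$, arXiv:2102.10726.

\bibitem{Tits} J.~Tits, Free subgroups in linear groups, {\it J. Algebra} 20 (1972).

\bibitem{Zhu} T.~Zhu, Instanton moduli space, stable envelopes and quantum difference equations, arXiv:2408.15560.

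\end{thebibliography}

\end{document}
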